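\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\db}{\bar\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\medskip\textbf{#1}\par\nopagebreak\noindent}

\title{Outliers of two-dimensional Coulomb gases on an arbitrary background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

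\begin{abstract}
Butez and Garc\'ia-Zelada proved that the outliers of a determinantal jellium with a radial background converge to a Bergman point process. They conjectured the same in every simply connected uncharged region of a general background, and this is known under analyticity assumptions. We show that the conjecture is false, even for a smooth density whose support is a disk, but that it holds for \emph{every} atomless background along a set of particle numbers of density one. This holds in total variation, jointly in all uncharged regions and for any connectivity. Convergence along the whole sequence is governed by Ullman's condition on the capacity of carriers. The condition is always sufficient, it is necessary when the potential is H\"older continuous, and in general it is equivalent to convergence for all backgrounds with the same null sets. For Gaussian random polynomials we also give a counterexample, and we prove convergence for a class of bounded densities outside an arbitrary Jordan domain.

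\medskip\noindent\textit{2020 MSC:} 60G55; 82B21; 31A15; 30C40.
\end{abstract}

\section{Introduction}
\subsection{Coulomb gases and uncharged regions}

Let $\nu$ be a probability measure on $\CC$, with potential $V(z)=V^\nu(z)=\int\log|z-\zeta|\dd\nu(\zeta)$, and let $\kappa=\kappa_n\in(n,n+1]$. The \emph{jellium} $X_n=\{x_1,\dots,x_n\}$ with background $\nu$ has density proportional to
\[
\prod_{i<j}|x_i-x_j|^2\prod_{i=1}^n e^{-2\kappa V(x_i)}.
\]
The model of \cite{BG} is the case $\kappa=n+1$. We impose no symmetry and no regularity.

\begin{assumption}\label{as}
The measure $\nu$ has no atoms, $\int\log(1+|z|)\dd\nu<\infty$, and $S=\supp\nu$ is not the whole plane.
\end{assumption}

The law of $X_n$ is then well defined (Section \ref{s:inv}). The first two conditions cannot be dropped: an atom makes the density non-integrable for large $n$, and the logarithmic moment is needed to define $V$. The process $X_n$ is determinantal, and its kernel $K_n$ is that of the orthogonal projection of $L^2(\CC)$ onto $\{pe^{-\kappa V}:\deg p<n\}$. Its \emph{outliers} are its points in $\Omega=\CC\setminus S$.

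The Bergman point process $\cB_U$ of a domain $U$ is the determinantal process whose kernel is the Bergman kernel of $U$. In multiply connected regions it has to be twisted, as was found in \cite{BGNW}.

\begin{definition}[Twisted Bergman point process]
Let $K_n^\Omega$ be the kernel of the orthogonal projection of $L^2(\Omega)$ onto $\{fe^{-\kappa V}\in L^2(\Omega): f\text{ holomorphic on }\Omega\}$. We denote by $Y_n$ the determinantal process with this kernel.
\end{definition}

The restrictions of $Y_n$ to the components $U$ of $\Omega$ are independent. The law of $Y_n\cap U$ depends only on $U$ and on the charges, modulo one, that $\kappa\nu$ gives to the holes of $U$. In particular, $Y_n\cap U$ has the law of $\cB_U$ if $U$ is simply connected, or if $\kappa=n+1$ and $U\cup\{\infty\}$ is a simply connected domain of the sphere $\hat\CC$. Indeed, in both cases $e^{\kappa V}$ is the modulus of a holomorphic function on $U$.

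For a compact set $L\subset\Omega$, put
\[
\delta_n(L)=\int_L\big(K_n^\Omega(z,z)-K_n(z,z)\big).
\]
Integrals in which no measure is shown are taken with respect to area. By Lemma \ref{l:coupling},
\begin{equation}\label{e:tv}
d_{\rm TV}(X_n\cap L,\;Y_n\cap L)\le\delta_n(L).
\end{equation}
In the two simply connected cases above, $X_n\cap U$ converges in law to $\cB_U$ if and only if $\delta_n(L)\to0$ for every compact $L\subset U$. This convergence is proved in \cite{BG} for radial $\nu$, and conjectured in \cite[Section 2.2]{BG} for general $\nu$.

\subsection{Results on the jellium}

Our first result says that the conjecture always holds for almost all $n$.

\begin{theorem}[Outliers for every background]\label{t:density}
Let $\nu$ satisfy Assumption \ref{as}. For every compact $L\subset\Omega$,
\[
\lim_{M\to\infty}\ \sup_{a\ge0}\ \frac1M\sum_{n=a+1}^{a+M}\delta_n(L)=0 .
\]
In particular, there is a set $\mathcal N\subset\mathbb N$ of density one along which $\delta_n(L)\to0$ for every compact $L\subset\Omega$.
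\end{theorem}

Along $\mathcal N$, the outliers in different components therefore become independent, and those in a simply connected component $U$ converge to $\cB_U$.

Whether exceptional values of $n$ occur is a question about the \emph{carriers} of $\nu$, that is, the Borel sets $E\subset S$ with $\nu(E)=1$. We write $\cp$ for logarithmic capacity.

\begin{definition}[Screening]
The background $\nu$ \emph{screens} a component $U$ of $\Omega$ if $\cp T(E)=\cp T(S)$ for every carrier $E$ and every map $T(z)=1/(z-z_0)$ with $z_0\in U$.
\end{definition}

It is enough to test one point $z_0$. Indeed, for compact $F\subset S$, the number $\log(\cp T(S)/\cp T(F))$ is the value at $(z_0,z_0)$ of the difference of the Green functions of $\hat\CC\setminus F$ and $U$. This difference is non-negative and harmonic in each variable on $U$, so Harnack's inequality applies. If $S$ is compact and $U$ is unbounded, one may likewise test $z_0=\infty$. Screening then says that \emph{every carrier has the capacity of the support}. This is Ullman's criterion from the theory of orthogonal polynomials \cite{ST}.

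We call $\nu$ a \emph{Frostman measure} if, for some $a,C>0$, every spherical disk of radius $r$ has mass at most $Cr^a$. For compact $S$ this means that $V$ is H\"older continuous.

\begin{theorem}[Convergence along the whole sequence]\label{t:crit}
Let $\nu$ satisfy Assumption \ref{as} and let $U$ be any component of $\Omega$.

\textbf{Sufficiency:} If $\nu$ screens $U$, then $\delta_n(L)\to0$ for every compact $L\subset U$.

\textbf{Necessity:} Let $\kappa=n+1$ and suppose that $\nu$ does not screen $U$. Then this convergence fails for some background $\nu'$ which satisfies Assumption \ref{as} and has the same null sets as $\nu$. If $\nu$ is a Frostman measure, it fails for $\nu$ itself.
\end{theorem}

\begin{proposition}[Examples]\label{p:ex}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\omega$ be a harmonic measure of $U$. Suppose that $\omega$-almost every point lies either in a Borel set on which $\omega\ll\nu$, or in the closure of a connected open set on which area is absolutely continuous with respect to $\nu$. Then $\nu$ screens $U$.
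\item[(b)] There is a background with a $C^\infty$ density and with support $\{|z|\le1\}$ whose outliers, for $\kappa=n+1$, do not converge in law to $\cB_{\{|z|>1\}}$.
\item[(c)] There is a background with support $[0,1]$ and continuous potential which does not screen $\Omega$, although $\delta_n(L)\to0$ for every compact $L\subset\Omega$.
\end{enumerate}
\end{proposition}

Part (a) covers all the backgrounds of \cite{BGNW}. It also covers the equilibrium measure of any compact set, in the unbounded component, and any background equivalent to area on a bounded domain, however rough. Part (b) disproves the conjecture in the very geometry of \cite{BG}, and shows that $\mathcal N$ is needed in Theorem \ref{t:density}. Part (c) shows that H\"older continuity cannot be weakened to continuity in Theorem \ref{t:crit}.

\subsection{Results on random polynomials}

Let $P_n$ be the standard complex Gaussian vector in the space of polynomials of degree at most $n$, for the norm $\|P\|_\nu^2=\int|P|^2e^{-2nV}\dd\nu$. The conjecture of \cite{BG} extends to the zeros of $P_n$.

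\begin{theorem}[Outliers for random polynomials]\label{t:poly}
\leavevmode
\begin{enumerate}
\item[(a)] Let $U\subset\hat\CC$ be a Jordan domain with $\nu(U)=0$. Suppose that $\nu$ has a bounded density with respect to spherical area, and that this density is locally bounded away from zero on $W\setminus\overline U$ for some neighborhood $W$ of $\overline U$. Then the zeros of $P_n$ in $U$ converge in law to $\cB_U$.
\item[(b)] There is a background with a finite potential for which $U=\{|z|>1\}$ is a component of $\Omega$ and the zeros of $P_n$ in $U$ do not converge in law to $\cB_U$.
\end{enumerate}
\end{theorem}

\section{Comments and perspectives}
\subsection{Related results}

The closest work is by Butez, Garc\'ia-Zelada, Nishry and Wennman \cite{BGNW}. They identified the twisted limits and proved independence between components. In their setting the support is bounded by finitely many disjoint analytic curves, and the background is real-analytic and non-degenerate near these curves. They expected that much less regularity is needed. For random polynomials they treated positive analytic densities on an analytic curve, a case disjoint from Theorem \ref{t:poly}(a). Earlier, Sinclair and Yattselev \cite{SY} had studied the jellium for equilibrium measures of smooth Jordan curves.

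For the jellium, \cite{BGNW} constructs polynomials by continuing the potential across the boundary. We estimate a dual object instead, the Cauchy transform of an orthogonal polynomial, which is familiar from \cite{IT,Hed}. It solves a magnetic Schr\"odinger equation. We use Kato's inequality for this equation, and the Aharonov--Bohm inequality on circles of Laptev and Weidl \cite{LW}. The averaging over $n$ is in the spirit of Wiener's lemma on continuous measures.

Two further ideas come from the work of Christ and Fu \cite{CF} on the $\db$-Neumann problem. For H\"older continuous magnetic fields, they use the pigeonhole principle to suppress the Aharonov--Bohm effect along a subsequence. They also show that this can be impossible for continuous potentials. The necessity part of Theorem \ref{t:crit} and Proposition \ref{p:ex}(c) adapt these ideas.

\subsection{Open questions}

For a single background which is neither screening nor Frostman, we have no geometric criterion for convergence along the whole sequence. By Theorem \ref{t:crit} and Proposition \ref{p:ex}(c), such a criterion cannot depend on the null sets alone. For random polynomials we have no characterization, and we do not treat non-Gaussian coefficients. Inverse temperatures other than $2$ remain open.

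\section{Proof of the key estimate}

We write $D(x,r)$ for an open disk, $D_r=D(0,r)$, and $\|y\|=\dist(y,\mathbb Z)$ for real $y$. The standard facts (F1)--(F5) are stated in the appendix.

\subsection{Inversion}\label{s:inv}

Fix a component $U$ of $\Omega$ and a point $z_0\in U$. Let $d=\frac12\dist(z_0,S)$ and $T(z)=d/(z-z_0)$, and put
\[
\mu=\kappa\,T_*\nu+(n+1-\kappa)\delta_{0},\qquad \varphi=V^\mu ,
\]
where $\delta_0$ is the Dirac mass at $0$. We have $V(z)=V^{T_*\nu}(Tz)-\log|Tz|+V(z_0)$. Hence $\tilde f(\zeta)=\zeta^{n-1}f(z_0+d/\zeta)$ satisfies
\[
\int|f|^2e^{-2\kappa V}=d^2e^{-2\kappa V(z_0)}\int|\tilde f|^2e^{-2\varphi}
\]
over corresponding sets, and $f(z_0)=\lim_{\zeta\to\infty}\zeta^{1-n}\tilde f(\zeta)$. Therefore
\begin{equation}\label{e:h}
K_n(z_0,z_0)=\frac1{d^2h},\qquad K^\Omega_n(z_0,z_0)=\frac1{d^2h_U}.
\end{equation}
Here $h$ is the minimum of $\int_\CC|p|^2e^{-2\varphi}$ over monic polynomials of degree $n-1$. Likewise, $h_U\le h$ is the infimum of $\int_{T(U)}|f|^2e^{-2\varphi}$ over holomorphic functions on $T(U)\setminus\{\infty\}$ with $f(z)\sim z^{n-1}$ at infinity.

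By Jensen's inequality, $e^{-2q\varphi}$ is integrable near $x$ whenever $q\mu(\{x\})<1$. Thus $e^{-2\varphi}$ is locally integrable, and is locally in every $L^q$ away from $0$. Since $\varphi=(n+1)\log|z|+o(1)$ at infinity, polynomials of degree less than $n$ have finite norm. This shows that the jellium is well defined.

When working in the new coordinate, \emph{we write $\nu$, $S$, $U$ for $T_*\nu$, $T(S)\cup\{0\}$, $T(U)$}. Thus $S\subset\overline D_{1/2}$ is compact and $U$ is the component of $\hat\CC\setminus S$ containing $\infty$. If $S$ is polar, then $h_U=h$ by (F3), and Theorems \ref{t:density} and \ref{t:crit} are trivial. We exclude this case and let $\omega$ be the equilibrium measure of $S$. It is the harmonic measure of $U$ at $\infty$, it has no atoms, and it is carried by $\supp\nu$.

\subsection{The dual function}

\begin{proposition}[Key estimate]\label{p:key}
There is a subharmonic function $u=u_n\ge0$ on $\CC$ such that
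\begin{equation}\label{e:key}
0\le\frac1{h_U}-\frac1h\le\int u\dd\omega
\end{equation}
and, for an absolute constant $C$ and every $x\in S\setminus\{0\}$,
\begin{equation}\label{e:three}
\sup_{\overline D_3}u\le C,\qquad n\int u\dd\nu\le C,\qquad
u(x)^2\,W_n(x)\le C,
\end{equation}
where $W_n(x)=\int_0^{|x|}\|\kappa\,\nu(D(x,t))\|^2\,\frac{\dd t}t$.
\end{proposition}

\begin{proof}
\step{Step 1: Definition and expansion at infinity}
Let $p$ be the monic polynomial attaining $h$. It is orthogonal to the polynomials of lower degree. Put
\[
\alpha(z)=\frac1{\pi h}\int_\CC\frac{\overline{p(\zeta)}e^{-2\varphi(\zeta)}}{z-\zeta},\qquad u=|\alpha|e^\varphi .
\]
Then $\db\alpha=\bar pe^{-2\varphi}/h$. Expanding $1/(z-\zeta)$ to order $n$, and using orthogonality and the bound $\zeta^n\bar pe^{-2\varphi}=O(|\zeta|^{-3})$, we get $z^n\alpha(z)=1/\pi+O(1/|z|)$.

On $|z|>3/4$ let $\Phi(z)=z^{n+1}\exp\int\log(1-\zeta/z)\dd\mu(\zeta)$, so that $|\Phi|=e^\varphi$. The function $A=\alpha\Phi$ satisfies $|A|=u$ and $\db A=\overline{(p/\Phi)}/h$. So it is harmonic, and
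\begin{equation}\label{e:A}
A(z)=\frac z\pi+c+\sum_{k\ge1}\big(a_kz^{-k}+b_k\bar z^{-k}\big),\qquad b_1=-\frac1h .
\end{equation}

\step{Step 2: A differential identity}
In Steps 2 and 3 we take for $\mu$ any smooth positive measure of mass $n+1$ supported in $D_{3/4}$. Step 1 applies to it. Set
\[
s=\alpha e^\varphi,\qquad \cD=\partial+\partial\varphi,\qquad \bar\cD=\db-\db\varphi,\qquad \nabla_\varphi=\nabla+i(-\varphi_y,\varphi_x).
\]
Since $\bar\cD s=\bar pe^{-\varphi}/h$, we have $\cD\bar\cD s=0$, and hence $\bar\cD\cD s=\frac12(\Delta\varphi)s$. Moreover
\[
\partial\db|s|^2=|\cD s|^2+|\bar\cD s|^2+\bar s\,\bar\cD\cD s+s\,\overline{\cD\bar\cD s},\qquad |\nabla_\varphi s|^2=2|\cD s|^2+2|\bar\cD s|^2 .
\]
It follows that
\begin{equation}\label{e:boch}
\Delta(u^2)=2|\nabla_\varphi s|^2+2u^2\Delta\varphi .
\end{equation}
The function $u_\eta=(u^2+\eta)^{1/2}$ satisfies $|\nabla u_\eta|\le|\nabla_\varphi s|$, so \eqref{e:boch} gives $u_\eta\Delta u_\eta\ge u^2\Delta\varphi$. Letting $\eta\to0$, we obtain Kato's inequality
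\begin{equation}\label{e:kato}
\Delta u\ge2\pi u\,\mu .
\end{equation}
In particular $u$ and $u^2$ are subharmonic.

\step{Step 3: The three bounds for smooth backgrounds}
The mean of $u^2$ on the circle $|z|=r$ equals
\[
r^2/\pi^2+\text{const}+\sum_{k\ge1}(|a_k|^2+|b_k|^2)r^{-2k}.
\]
It is non-decreasing, so differentiation at $r=1$ gives $\sum k(|a_k|^2+|b_k|^2)\le\pi^{-2}$. Thus $|A(z)-z/\pi-c|\le C/|z|$ for $|z|\ge2$.

To bound $c$, consider the probability measure $\sigma$ with density $|p|^2e^{-2\varphi}/h$. As a function of $\zeta$, the quotient $(p(z)-p(\zeta))/(z-\zeta)$ is a polynomial of degree less than $n-1$. Orthogonality therefore gives
\[
\pi p(z)\alpha(z)=\int\frac{\dd\sigma(\zeta)}{z-\zeta}.
\]
The function $p/\Phi$ is holomorphic on $|z|>1$, is $O(z^{-2})$, and satisfies $\int_{|z|>1}|p/\Phi|^2\le h$. Hence $\sigma$ has density at most $C|\zeta|^{-4}$ on $|\zeta|\ge2$. It follows that $|\pi zp(z)\alpha(z)-1|\le C/|z|$ for $|z|\ge4$. So $A$ has no zero outside some absolute disk.

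If $|c|$ were larger than a suitable absolute constant, the map $z\mapsto z-\pi A(z)$ would send $\overline D(-\pi c,1)$ into itself. Brouwer's theorem would then give a zero of $A$ there, which is impossible. Thus $|c|\le C$, and $u\le C$ on $\overline D_3$ by the maximum principle.

Test \eqref{e:kato} and \eqref{e:boch} against a fixed cutoff, supported in $D_3$ and equal to $1$ on $D_2$. This gives
\begin{equation}\label{e:en}
\int u\dd\mu\le C,\qquad\int_{D_2}|\nabla_\varphi s|^2\le C .
\end{equation}
In polar coordinates $(t,\theta)$ centered at $x$, the tangential part of $\nabla_\varphi$ is $t^{-1}(\partial_\theta+it\partial_t\varphi)$. The mean of $t\partial_t\varphi$ over the circle is $\mu(D(x,t))$. So, after multiplication by a unimodular function, the operator in parentheses has eigenvalues $i(k+\mu(D(x,t)))$, $k\in\mathbb Z$. Therefore
\[
\int_0^{2\pi}|\nabla_\varphi s|^2\dd\theta\ \ge\ \frac{\|\mu(D(x,t))\|^2}{t^2}\int_0^{2\pi}u^2\dd\theta\ \ge\ 2\pi u(x)^2\frac{\|\mu(D(x,t))\|^2}{t^2}.
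\]
Integrating against $t\dd t$ and using \eqref{e:en}, we obtain
\begin{equation}\label{e:AB}
u(x)^2\int_0^1\|\mu(D(x,t))\|^2\frac{\dd t}t\le C\qquad(|x|\le1).
\end{equation}

\step{Step 4: Removal of the smoothness}
Return to the original $\mu$ and let $\mu_\eps=\mu*\eta_\eps$, where $\eta_\eps$ is a radial mollifier. Then $\varphi_\eps\downarrow\varphi$ everywhere. The Gram matrices converge, so $p_\eps\to p$ and $h_\eps\to h$. By the integrability of $e^{-2\varphi}$ noted above, $\alpha$ is continuous on $\CC\setminus\{0\}$ and $u_\eps\to u$ pointwise there. Thus $u$ is upper semicontinuous on $\CC\setminus\{0\}$, and inherits the sub-mean inequality and the bound $u\le C$. So it extends subharmonically across $0$.

By subharmonicity, $\int u_\eps\dd\mu\le\int(u_\eps*\eta_\eps)\dd\mu=\int u_\eps\dd\mu_\eps$. Also, $\mu_\eps(D(x,t))\to\kappa\nu(D(x,t))$ for all but countably many $t<|x|$. Fatou's lemma, applied to \eqref{e:en} and \eqref{e:AB}, now gives \eqref{e:three}.

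\step{Step 5: Comparison with the Bergman space}
Locally on $U\setminus\{\infty\}$ we can write $e^\varphi=|\Phi|$ with $\Phi$ holomorphic, and two such branches differ by a unimodular constant. By a \emph{section} we mean an expression $\beta\Phi$ with $\beta$ single-valued. These are the sections of a flat unitary line bundle on $U$, trivialized near $\infty$ by the branch of Step 1. Harmonicity and the Dirichlet principle make sense for sections as for functions. If $B$ is a harmonic section, then $|B|$ is subharmonic, and
\[
f_B=\Phi\,\overline{\db B}
\]
is a single-valued holomorphic function. The section $A=\alpha\Phi$ is harmonic on $U\setminus\{\infty\}$.

Exhaust $U$ by smoothly bounded domains $U_k\Subset U$ containing $\{|z|\ge1\}$. Let $B$ be the harmonic section on $U_k$, including $\infty$, which equals $A$ on $\partial U_k$. Let $b'$ be the coefficient of $1/\bar z$ in its expansion at infinity. If $\omega_k$ is the harmonic measure of $U_k$ at $\infty$, then
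\[
|b'|\le\frac1{2\pi}\int_0^{2\pi}|B(e^{i\theta})|\dd\theta\le\int u\dd\omega_k ,
\]
because $|B|$ lies below the harmonic extension of $u|_{\partial U_k}$.

Let $f$ be holomorphic on $U_k\setminus\{\infty\}$ and smooth up to $\partial U_k$, with $f/\Phi=\gamma z^{-2}+O(z^{-3})$. Stokes' formula and \eqref{e:A} give
\[
\int_{U_k}\frac f\Phi\,\db(A-B)=\lim_{R\to\infty}\frac1{2i}\oint_{|z|=R}\frac f\Phi\,(A-B)\dd z=\gamma .
\]
The choice $f=f_{A-B}$ yields $\int_{U_k}|\db(A-B)|^2=1/h+\overline{b'}$. For a competitor $f$ in the definition of $h_U$ we have $\gamma=1$, and the Cauchy--Schwarz inequality yields
\[
1\le\Big(\frac1h+|b'|\Big)\int_U|f|^2e^{-2\varphi}.
\]
Thus $1/h_U-1/h\le\int u\dd\omega_k$. Since $\omega_k\to\omega$ weakly and $u$ is upper semicontinuous, \eqref{e:key} follows.
\end{proof}

\begin{remark}[A sharp rate]
If $\omega\le C\nu$, the proposition gives $K_n^\Omega(z_0,z_0)-K_n(z_0,z_0)=O(1/n)$. This is sharp. For the uniform measure on the unit circle and $\kappa=n+1$, the difference at the origin is $1/(\pi(n+1))$.
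\end{remark}

\section{Proof of the main results}
\subsection{Results for the jellium}

The functions $|f|^2e^{-2\kappa V}$ are subharmonic on $\Omega$, so $K_n^\Omega(z,z)\le1/(\pi\dist(z,S)^2)$. By \eqref{e:h}, \eqref{e:key} and dominated convergence in $z_0$, the positive statements reduce to estimates on $\int u_n\dd\omega$ for each fixed $z_0$.

\subsubsection{Proof of Theorem \ref{t:density}}

Fix $x\in\supp\nu\setminus\{0\}$ and put $q(t)=\nu(D(x,t))$. Then $q(t)>0$, and $q(t)\to0$ as $t\to0$ because $\nu$ has no atoms. Given $m$, we can therefore choose radii $|x|>t_1>\dots>t_m$ with $q(t_1)\le1/30$ and $q(t_{j+1})<q(t_j/e)$. Put
\[
Z_j(n)=\int_{t_j/e}^{t_j}\cos(2\pi nq(t))\frac{\dd t}t,\qquad \bar Z(n)=\frac1m\sum_{j=1}^mZ_j(n).
\]
If $t$ and $t'$ belong to different intervals of integration, neither of the numbers $q(t)\pm q(t')$ is an integer. So, for $i\ne j$, the average of $Z_iZ_j$ over $a<n\le a+M$ tends to $0$ as $M\to\infty$, uniformly in $a$. Since $|Z_j|\le1$, the average of $\bar Z^2$ is at most $1/m+o(1)$. Hence $\bar Z(n)>1/2$ for a proportion at most $4/m+o(1)$ of these $n$.

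We have $\|y\|^2\ge(1-\cos2\pi y)/(2\pi^2)$, and $|\cos2\pi\kappa q-\cos2\pi nq|\le1/4$ for $q\le1/30$. For the remaining $n$ this gives
\[
W_n(x)\ge\frac m{2\pi^2}\Big(\frac34-\bar Z(n)\Big)\ge\frac m{8\pi^2}.
\]
By \eqref{e:three},
\[
\limsup_{M\to\infty}\ \sup_a\frac1M\sum_{n=a+1}^{a+M}u_n(x)\le\frac C{\sqrt m}.
\]
As $m$ is arbitrary, the limit is $0$. Dominated convergence, first in $x$ with respect to $\omega$ and then in $z_0\in L$, proves the first assertion.

For the second, let $(L_k)$ be a compact exhaustion of $\Omega$. The non-negative sequence $\sum_k2^{-k}\min(1,\delta_n(L_k))$ has Ces\`aro limit $0$, so it tends to $0$ along a set of density one. \qed

\subsubsection{Proof of Theorem \ref{t:crit}: sufficiency}

Let $E_n=\{x\in S:u_n(x)\le n^{-1/2}\}$. By \eqref{e:three}, $\nu(E_n)\ge1-Cn^{-1/2}$.

We claim that $\cp E_n\to\cp S$. Otherwise there are $c<\cp S$ and a subsequence with $\cp E_{n_k}\le c$ and $\sum_k n_k^{-1/2}<\infty$. Then $\bigcup_m\bigcap_{k\ge m}E_{n_k}$ is a carrier by the Borel--Cantelli lemma, and its capacity is at most $c$ by (F1). This contradicts screening.

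Choose compact sets $F_n\subset E_n$ with $\cp F_n\to\cp S$, and let $g_{F_n}$ be their Green functions (F2). On $|z|=3$ we have $g_{F_n}\ge\log2$ and $u_n\le C$. The maximum principle in $D_3\setminus F_n$ gives $u_n\le n^{-1/2}+Cg_{F_n}$ on $D_3$. Hence
\[
\int u_n\dd\omega\le n^{-1/2}+C\log\frac{\cp S}{\cp F_n}\longrightarrow0 .\tag*{\qed}
\]

\subsubsection{Proof of Theorem \ref{t:crit}: necessity}

Write $N=\kappa=n+1$ and invert at a point $z_0$ where screening fails, so that $\mu=N\nu$. Constants may now depend on $\nu$.

\step{Step 1: A small neighborhood of a carrier}
By (F1) there is an open set $G\subset D_1$ with $\nu(G)=1$ and $\cp G<\cp S$. Put $\theta=\frac12\log(\cp S/\cp G)>0$. Let $g$ be the decreasing limit of the Green functions of a compact exhaustion of $G$. Then $g\ge0$ is subharmonic on $\CC$, $g=0$ on $G$, and $g\ge2\theta$ on $|z|\ge2$. The function $\gamma=g-g_S$ is bounded and subharmonic on $U$, has finite Dirichlet integral, and satisfies $\gamma(\infty)=2\theta$.

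The set $O=\{g<\theta\}$ is open and $G\subset O\subset D_2$. Its components $O_j$ are simply connected by the maximum principle.

We shall need the following property of a background.

\begin{quote}
(Q) Along some sequence $N\to\infty$ there are positive measures $\mu_N^\flat$, each carried by finitely many disjoint closed Jordan domains in $O$ and giving integer mass to each of them, such that $\eps_N=\varphi-V^{\mu_N^\flat}$ satisfies
\[
\sup_{D_2\setminus O}|\eps_N|\to0,\qquad\sup_N\int_{(U\cap D_2)\setminus O}|\nabla\eps_N|^2<\infty .
\]
\end{quote}

\step{Step 2: An equivalent measure has property (Q)}
Choose disjoint compact sets $C_1,C_2,\ldots\subset(G\cap S)\setminus\{0\}$, of positive masses summing to $1$, each contained in a single $O_j$. Let $\nu_i$ be the normalized restriction of $\nu$ to $C_i$. Let $M_i\ge1$ bound $|V^{\nu_i}|+|\nabla V^{\nu_i}|$ on $D_2\setminus O$ and $|\log|z||$ on $C_i$. Put $Q_0=1$, and let $Q_i$ be a multiple of $Q_{i-1}$ with $Q_i\ge2^iQ_{i-1}(M_i+M_{i+1})$. Define
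\[
\nu'=\sum_{i\ge1}\lambda_i\nu_i,\qquad \lambda_i=\frac1{Q_{i-1}}-\frac1{Q_i}.
\]
This probability measure has the same null sets as $\nu$. Since $\sum\lambda_iM_i<\infty$, it satisfies Assumption \ref{as} in the original coordinate.

For $N=Q_{J-1}$ take $\mu^\flat_N=\sum_{i<J}N\lambda_i\nu_i+\nu_J$. Its coefficients are integers, and every compact subset of $O_j$ lies in a closed Jordan domain contained in $O_j$. Moreover
\[
N\nu'-\mu_N^\flat=N\sum_{i>J}\lambda_i\nu_i-\frac N{Q_J}\nu_J .
\]
So $|\eps_N|+|\nabla\eps_N|\le3\cdot2^{-J}$ on the sets appearing in (Q).

\step{Step 3: A Frostman measure has property (Q)}
If $\sigma\le\nu$ has mass $m$, then for $|z|\le3$
\begin{equation}\label{e:frost}
0\le\int\log\frac6{|z-\zeta|}\dd\sigma(\zeta)\le\int_0^6\min(m,Cr^a)\frac{\dd r}r\le Cm\log\frac em .
\end{equation}
Let $m_j=\nu(O_j)$, and discard the components with $m_j=0$. By (F4), the function $(\theta-g)1_{O_j}$ belongs to $H^1_0(D_2)$. It equals $\theta$ on $G\cap O_j$. The energy inequality in (F4) and \eqref{e:frost} give
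\[
(\theta m_j)^2\le Cm_j^2\log\frac e{m_j}\int_{O_j}|\nabla g|^2,\qquad\text{so that}\qquad\sum_j\frac1{\log(e/m_j)}<\infty .
\]
Consequently $\sum\sqrt{m_j}<\infty$, and $J(\ell)=\#\{j:m_j\ge e^{-\ell}\}$ satisfies $\int_1^\infty J(\ell)\ell^{-2}\dd\ell<\infty$. Since $\int^\infty\dd\ell/(\ell\log\ell)=\infty$, there is a sequence $\ell\to\infty$ along which
\[
J(\ell)\log\ell=o(\ell).
\]

Fix such an $\ell$, put $J=J(\ell)$, and order the $m_j$ decreasingly. For $j\le J$ choose a closed Jordan domain $\Delta_j\subset O_j$ with $m_j':=\nu(\Delta_j)\ge(1-e^{-\ell})m_j$. The mass $\tau$ left outside these domains satisfies
\[
\tau\le e^{-\ell}+e^{-\ell/2}\sum\sqrt{m_j}\le Ce^{-\ell/2}.
\]
Dirichlet's simultaneous approximation theorem, applied to the numbers $\lceil\ell\rceil m'_j$, gives integers $N$ and $k_j\ge0$ with
\[
\ell\le N\le\lceil\ell\rceil\lceil\ell^3\rceil^J=e^{o(\ell)},\qquad|Nm_j'-k_j|\le\ell^{-3}\quad(j\le J).
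\]
Put $\mu_N^\flat=\sum_{j\le J}(k_j/m_j')\,\nu|_{\Delta_j}$. The measure $N\nu-\mu^\flat_N$ has total variation at most $J\ell^{-3}+N\tau\to0$. By \eqref{e:frost},
\[
\sup_{D_3}|\eps_N|\le CJ\ell^{-2}+CN\ell e^{-\ell/2}\to0 .
\]
Integrating $\eps_N\Delta\eps_N$ against the square of a cutoff shows that $\int_{D_2}|\nabla\eps_N|^2\to0$. This proves (Q).

\step{Step 4: Property (Q) prevents convergence}
Suppose that a background with property (Q) satisfies $\delta_n(L)\to0$ for every compact $L\subset U\setminus\{\infty\}$. The quantity $\delta_n$ is unchanged by the inversion. Let
\[
w=\min\big((g-\theta)_+,\ \sup\nolimits_U\gamma\big).
\]
This function belongs to $H^1(\hat\CC)$ and vanishes on $O$. We shall prove that $w\in H^1_0(U)$. This is absurd: since $0\le(\gamma-\theta)_+\le w$, the subharmonic function $(\gamma-\theta)_+$ would lie in $H^1_0(U)$ and so vanish by (F4), whereas $\gamma(\infty)=2\theta$.

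Since $\omega$ has no atoms, a partition of unity near $\hat\CC\setminus U$ reduces the task to proving that $\psi w\in H_0^1(U)$ whenever $0\le\psi\in C^\infty_c(D_2)$ and $\omega(\supp\psi)<1$.

The masses in (Q) are integers. So, outside the Jordan domains, $\exp V^{\mu^\flat_N}$ is the modulus of a single-valued holomorphic function $H$. Define the function $\beta=\psi w/H$ on $\CC$, extended by $0$ on $O$, and the section $b=\beta\Phi$ on $U$. Then $\beta\in H^1(\CC)$ has compact support. On $U\setminus O$ we have $|\Phi/H|=e^{\eps_N}$ and $|(\Phi/H)'|=e^{\eps_N}|\nabla\eps_N|$. Hence (Q) gives
\[
\int_\CC|\db\beta|^2e^{2\varphi}\le C,\qquad\int_U|\nabla b|^2\le C,\qquad|b|\to\psi w\ \text{ uniformly}.
\]
Let $B$ be the harmonic section on $U$ with $b-B\in H^1_0(U)$. Then $\int_U|\nabla B|^2\le C$, and $|b|-|B|$ is bounded in $H^1_0(U)$.

If $f\in L^2(U,e^{-2\varphi})$ is holomorphic, then $\int_U(f/\Phi)\,\db(b-B)=0$, by approximation of $b-B$ with compactly supported sections. In other words,
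\[
\int_Uf\,\db\beta=\int_Uf\,\overline{f_B}\,e^{-2\varphi}.
\]
On the other hand, $\int_\CC f\,\db\beta=0$ for every polynomial $f$.

Let $k_z$ and $k_z^U$ represent the functional $f\mapsto f(z)e^{-\varphi(z)}$ on the polynomials of degree less than $n$ and on the holomorphic functions in $L^2(U,e^{-2\varphi})$, respectively. The reproducing property gives
\[
\int_\CC|1_Uk_z^U-k_z|^2e^{-2\varphi}=K_n^\Omega(z,z)-K_n(z,z),
\]
with the kernels written in the new coordinate. Therefore
\[
|\db B(z)|^2=\Big|\int_\CC(1_Uk_z^U-k_z)\,\db\beta\Big|^2\le C\big(K_n^\Omega(z,z)-K_n(z,z)\big),
\]
and $\db B\to0$ in $L^2_{\rm loc}(U\setminus\{\infty\})$.

Let $P_\psi$ solve the Dirichlet problem on $U$ with boundary values $\psi$. Since $|b|\le C\psi$, the maximum principle in (F4) gives $|B|\le CP_\psi$. Along a subsequence, $|B|$ thus converges locally uniformly to a function $q\le CP_\psi$ which is locally the modulus of a holomorphic function. This $q$ is bounded and tends to $0$ at the regular boundary points outside $\supp\psi$. These points have positive harmonic measure, so $q\equiv0$ by the two-constant theorem applied to $\log q$. Hence $\psi w$ is a weak limit of $|b|-|B|$ in $H^1_0(U)$, as required. \qed

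\subsubsection{Proof of Proposition \ref{p:ex}}

\textbf{Proof of (a).} Work in the inverted coordinate. Given a carrier $E$, choose increasing compact sets $F_m\subset E$ with $\nu(F_m)\to1$. By hypothesis they eventually have positive area or positive $\omega$-measure, so they are non-polar. The subharmonic function $g=\lim g_{F_m}\ge0$ vanishes on $\bigcup F_m$ outside a polar set.

Thus $g=0$ $\omega$-almost everywhere on the Borel set of the statement. It also vanishes almost everywhere, hence everywhere, on each open set of the statement. It then vanishes on the closure of that set, because connected sets are non-thin \cite[Theorem 3.8.3]{Ra}. So $\log(\cp S/\cp F_m)=\int g_{F_m}\dd\omega\to0$.

\medskip\textbf{Proof of (b).} Let $(a_j)$ be dense in $D_1$. Choose $\rho_j<1-|a_j|$ with $\sum1/\log(2/\rho_j)<1/\log2$. By (F1), $G=\bigcup D(a_j,\rho_j)$ has capacity less than $1=\cp\overline D_1$. A rapidly convergent sum of bump functions gives a smooth probability density which is positive exactly on $G$. This is a Frostman measure with support $\overline D_1$, and it does not screen $\{|z|>1\}$. Apply Theorem \ref{t:crit} and Lemma \ref{l:coupling}.

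\medskip\textbf{Proof of (c).} Let $\rho_k=\exp(-\Lambda3^k)$. For $k\ge1$ and odd $j<2^k$, spread the mass $2\cdot4^{-k}$ uniformly on $I_{k,j}=[j2^{-k}-\rho_k,\,j2^{-k}+\rho_k]$. Let $\nu$ be the sum of these measures. The potential of generation $k$ is continuous and is $O((3/4)^k)$ on compact sets, so $V$ is continuous. By (F1), the carrier $G=\bigcup I_{k,j}$ has capacity less than $1/4=\cp[0,1]$ when $\Lambda$ is large.

Fix $z_0$. We show that $u_n\to0$ in $\omega$-measure, which suffices. The measure $\omega$ is absolutely continuous with respect to length on the arc $T([0,1])$. On $T(G)$ we thus have $\omega\ll T_*\nu$, and the claim follows from the second bound in \eqref{e:three}. By the third bound, it remains to prove that $W_n(Tx)\to\infty$ at every $x\in[0,1]$ where $G$ has Lebesgue density zero.

Let $f(t)=\kappa\,T_*\nu(D(Tx,t))$. For small $t$, this disk corresponds to an interval around $x$ whose endpoints move with $t$ at speeds between two positive constants. Put $\lambda=\eta n^{-1/2}$. We first fix a large constant $R$ and then a small constant $\eta$. Let $R\lambda\le r\le r_0(x)$, and consider the increment $f(t+\lambda)-f(t)$ for $t\in[r,2r]$.
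\begin{itemize}
\item It is at least $c\eta^2$, because a subinterval of $[0,1]$ of length comparable to $\lambda$ contains some $I_{k,j}$ with $2^{-k}$ comparable to $\lambda$.
\item The generations with $2^{-k}\le R\lambda$ contribute at most $Cn\sum(1+\lambda2^k)4^{-k}\le CR^2\eta^2\le1/2$.
\item The other generations contribute only for a set of $t$ of measure at most $Cr/R+o(r)\le r/2$. Indeed, their centers are $R\lambda$ apart and $G$ has density zero at $x$.
\end{itemize}
So $\|f(t)\|+\|f(t+\lambda)\|\ge c\eta^2$ for half of the $t\in[r,2r]$. Summing over dyadic $r$ gives $W_n(Tx)\ge c'\log n$ for large $n$. \qed

\subsection{Results on random polynomials}

\subsubsection{Proof of Theorem \ref{t:poly}(a)}

The model is M\"obius equivariant \cite{BG}, so we may assume that $U$ is bounded. Note that $V-\frac12\log(1+|z|^2)$ is bounded. Fix $z_0\in U$.

\step{Step 1: Approximate multiplication}
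Let $U'$ be a domain with $\overline U\subset U'\Subset W$. Let $P$ have degree at most $n$. Let $m$ be meromorphic on $U'$, with $mP$ holomorphic and $|m|\le M$ on $U'\setminus U$. We claim that, for large $n$ and each $z\in U$, there is a polynomial $Q$ of degree at most $n$ with
\[
Q=mP\ \text{ at $z$ and $z_0$},\qquad\|Q\|_\nu\le M(1+Cn^{-1/2})\|P\|_\nu ,
\]
where $C$ does not depend on $n$, $P$ or $z$.

Take $\chi\in C_c^\infty(U')$ with $0\le\chi\le1$ and $\chi=1$ near $\overline U$. Let $\sigma$ be the normalized area measure of a closed disk in $W\setminus\overline U$, and put
\[
\Psi(\zeta)=2nV(\zeta)+2\log(1+|\zeta|^2)+2\log|\zeta-z|+2\log|\zeta-z_0|-4V^\sigma(\zeta).
\]
For large $n$, $\Psi$ is subharmonic and $\Delta\Psi\ge cn$ near $\supp\db\chi$. The density of $\nu$ is bounded below there. So (F5) gives $v$ with
\[
\db v=mP\,\db\chi,\qquad\int|v|^2e^{-\Psi}\le CM^2\|P\|_\nu^2/n .
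\]
This forces $v(z)=v(z_0)=0$. Moreover $e^{-\Psi}\ge c\,e^{-2nV}(1+|\zeta|^2)^{-2}$. Hence $\|v\|_\nu\le CMn^{-1/2}\|P\|_\nu$, and the entire function $Q=\chi mP-v$ is a polynomial of degree at most $n$. Since $\|\chi mP\|_\nu\le M\|P\|_\nu$, the claim follows.

\step{Step 2: Convergence of the covariance}
Let $\Gamma_n$ be the covariance kernel of $P_n$ and put $k_n(z)=\Gamma_n(z,z_0)/\Gamma_n(z_0,z_0)^{1/2}$. The supremum of $|P(z)|^2/\|P\|_\nu^2$ is $\Gamma_n(z,z)$. Under the constraint $P(z_0)=0$ it is $\Gamma_n^0(z)=\Gamma_n(z,z)-|k_n(z)|^2$.

Take Jordan domains $U_j$ with $\overline U\subset U_j\Subset W$, decreasing to $\overline U$. Let $f_j:U_j\to D_1$ and $f:U\to D_1$ be the Riemann maps normalized at $z_0$. By Carath\'eodory's kernel theorem, $f_j\to f$ and $f_j^{-1}\to f^{-1}$ locally uniformly. In particular $r_j=\inf_{U_j\setminus U}|f_j|\to1$. Step 1, applied with $m=f_j$ and with $m=1/f_j$, gives
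\[
(1-o(1))\,|f_j(z)|^2\le\frac{\Gamma_n^0(z)}{\Gamma_n(z,z)}\le(1+o(1))\,\frac{|f_j(z)|^2}{r_j^2}
\]
as $n\to\infty$, uniformly in $z\in U$. Letting $j\to\infty$, we find that $|k_n(z)|^2/\Gamma_n(z,z)\to1-|f(z)|^2$ locally uniformly.

On every relatively compact subdomain, $k_n$ is thus zero-free for large $n$. By Montel's theorem and polarization, the covariance of $P_n/k_n$ converges to $1/(1-f(z)\overline{f(\zeta)})$. So $P_n/k_n$ converges in law to $\sum_{j\ge0}\xi_jf^j$, where the $\xi_j$ are independent standard complex Gaussian variables. The zeros converge by Hurwitz's theorem, and the zeros of the limit form $\cB_U$ by the theorem of Peres and Vir\'ag \cite{PV}. \qed

\subsubsection{Proof of Theorem \ref{t:poly}(b)}

Let $Q_j=2^{3^j-1}$, $m_j=1/Q_{j-1}-1/Q_j$ and $\rho_j=\eta m_j$, where $\eta\le1/16$ is small. Choose points $a_j$ with $|a_j|=1-2^{-j}$ which accumulate at every point of the unit circle. The disks $\overline D(a_j,\rho_j)$ are disjoint. Let $\nu=\sum m_j\nu_j$, where $\nu_j$ is the uniform probability on $\partial D(a_j,\rho_j)$.

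For $n=Q_{J-1}$, the polynomial $R_n(z)=(z-a_J)\prod_{j<J}(z-a_j)^{nm_j}$ has degree $n$. On $S$,
\[
\log|R_n|-nV=\frac n{Q_J}\log|z-a_J|-n\sum_{j>J}m_j\log|z-a_j|=O\Big(\frac{3^Jn}{Q_J}\Big)\to0 .
\]
Hence $f=P/R_n$ satisfies $\|f\|_{L^2(\nu)}=(1+o(1))\|P\|_\nu$, uniformly over $P$ of degree at most $n$. For $|z|\ge2$, Cauchy's formula gives
\[
|f(z)-f(\infty)|\le\sum_{j\le J}\rho_j\int|f|\dd\nu_j\le\eta\|f\|_{L^2(\nu)}.
\]
For the Gaussian function $F=P_n/R_n$, it follows that $\mathbb E|F(z)-F(\infty)|^2\le2\eta^2$ on $|z|\ge2$. Hence $\mathbb E\sup_{|z|\ge3}|F(z)-F(\infty)|^2\le C\eta^2$. Testing with $P=R_n$ gives $\mathbb E|F(\infty)|^2\ge1/2$.

Comparing both quantities with the threshold $\sqrt\eta$, we see that $P_n$ has a zero in $\{3<|z|<4\}$ with probability at most $C\eta$ along this subsequence. For small $\eta$, this is less than the corresponding probability for $\cB_U$, so convergence in law fails. \qed

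\section{Appendix: Point processes and potential theory}

\subsection{Coupling of determinantal processes}

\begin{lemma}[Comparison of the two processes]\label{l:coupling}
Inequality \eqref{e:tv} holds. If $Y_n\cap U$ has the law of $\cB_U$ for all $n$ and $X_n\cap U\to\cB_U$ in law, then $\delta_n(L)\to0$ for every compact $L\subset U$.
\end{lemma}

\begin{proof}
The compression of $K_n$ to $L^2(\Omega)$ is a positive contraction whose range lies in that of the projection $K_n^\Omega$. So $K_n\le K_n^\Omega$ as operators on $L^2(L)$. By Goldman's theorem \cite{Go} (see also \cite{Ly}), determinantal processes with ordered trace class kernels are stochastically ordered. We can thus couple the processes so that $X_n\cap L\subset Y_n\cap L$. The expected number of points in the difference is $\delta_n(L)$, which gives \eqref{e:tv}.

The same coupling shows that compactly supported linear statistics of $X_n\cap U$ are uniformly integrable. Convergence in law therefore implies convergence of their means.
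\end{proof}

\subsection{Standard facts}

For (F1) and (F2) see \cite{Ra,ST}, for (F3) see \cite{Ca}, for (F4) see \cite{HKM}, and for (F5) see \cite{Ho}.

\begin{enumerate}
\item[(F1)] On bounded Borel sets, capacity is inner regular, outer regular and continuous along increasing unions. If $E=\bigcup E_j$ has diameter at most $2$, then $1/\log(2/\cp E)\le\sum1/\log(2/\cp E_j)$.
\item[(F2)] Let $F$ be compact and non-polar, with equilibrium measure $\omega_F$. Then $g_F=V^{\omega_F}-\log\cp F$ is non-negative and decreases when $F$ grows. It vanishes in the interior of $F$, and on $F$ outside a polar set. If $F\subset S$, then $\int g_F\dd\omega_S=\log(\cp S/\cp F)$.
\item[(F3)] Compact polar sets are removable for square integrable holomorphic functions.
\item[(F4)] Locally bounded subharmonic functions are quasi-continuous and lie in $H^1_{\rm loc}$. A quasi-continuous $H^1$ function which vanishes outside a bounded open set $O$ restricts to an element of $H^1_0(O')$ on each component $O'$ of $O$. If $v\in H_0^1(D_2)$ is quasi-continuous and $\sigma$ is a positive measure of finite energy in $D_2$, then
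\[
\Big|\int v\dd\sigma\Big|^2\le\frac1{2\pi}\int|\nabla v|^2\iint\log\frac4{|z-\zeta|}\dd\sigma(z)\dd\sigma(\zeta).
\]
Now let $U\subset\hat\CC$ be a domain with non-polar complement, with Sobolev spaces taken on the sphere. Poincar\'e's inequality holds in $H^1_0(U)$. If $v\in H^1(U)$ and $0\le v\le v'\in H^1_0(U)$, then $v\in H^1_0(U)$. A non-negative subharmonic function in $H_0^1(U)$ is zero. For smooth boundary data, the variational and Perron solutions of the Dirichlet problem agree.
\item[(F5)] Let $\Psi$ be subharmonic on $\CC$, and let $F\in L^2(e^{-\Psi})$ have compact support. If $\Delta\Psi\ge\lambda>0$ near $\supp F$, there is $v$ with $\db v=F$ and $\int|v|^2e^{-\Psi}\le C\lambda^{-1}\int|F|^2e^{-\Psi}$, where $C$ is absolute.
\end{enumerate}

\end{document}
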